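\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,eucal,hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\LM}{\mathtt{LM}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Coc}{\mathtt{Coc}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Quiv}{\operatorname{Quiv}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
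\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\begin{document}

\title[A short proof of the enriched Yoneda lemma]
{A short proof of the Yoneda lemma\\ for enriched $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hinich's Yoneda lemma for $\infty$-categories
enriched over a monoidal $\infty$-category $\cM$. The action of $\cM$ on
presheaves and the Yoneda embedding are obtained from concatenation of
words, and the lemma itself from an adjunction between two categories of
words. The proof uses only basic properties of cocartesian fibrations.
It applies to any $\infty$-category of objects and requires no colimits
in $\cM$.
\end{abstract}
\maketitle

\section{Introduction}

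\subsection{Overview}
The subject of this note is the main theorem of Hinich's paper \cite{H},
the Yoneda lemma \cite[6.2.7]{H}. We prove it, together with the
constructions that enter its statement, in the following form. From now
on ``category'' means ``$\infty$-category''.

\begin{thm}\label{thm:main}
Let $\cM$ be a monoidal category, $X$ a category, and $\cA$ an
$\cM$-enriched precategory with category of objects $X$.
\begin{itemize}
\item[1.] The category $P_\cM(\cA)$ of enriched presheaves is a left
$\cM$-module, with $(m\otimes F)(x)=m\otimes F(x)$. If $\cM$ has
$K$-indexed colimits preserved by the tensor product in each argument,
then $P_\cM(\cA)$ has $K$-indexed colimits, and the action preserves
them in each argument.
\item[2.] There is an $\cM$-functor $Y:\cA\to P_\cM(\cA)$ with
$Y(y)(x)=\cA(x,y)$, whose structure maps are the compositions in $\cA$.
\item[3.] For $x\in X$ and $F\in P_\cM(\cA)$, the presheaf
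$m\mapsto\Map(m\otimes Y(x),F)$ on $\cM$ is represented by $F(x)$.
\item[4.] The $\cM$-functor $Y$ is fully faithful.
\end{itemize}
\end{thm}

In \cite{H} one assumes that $\cM$ is a monoidal category with
$\cK$-indexed colimits and that $X$ is strongly $\cK$-small, for some
collection of categories $\cK$. We need neither assumption.

\subsection{The method}
Precategories, $\cM$-functors and presheaves are functors defined on
three categories of words. Their objects look respectively like
$$
\ket{z}\bra{y}\cdots\ket{x}\bra{u},\qquad
\ket{z}\bra{y}\cdots\ket{x},\qquad
\bra{y}\cdots\ket{x}\bra{u},
$$
where $u,x,y,z\in X$. Writing a word of the second kind next to a word
of the third kind gives a word of the first kind. The Yoneda embedding
is the composition of $\cA$ with this operation. Furthermore, prefixing
a word with $\bra{x}$ is left adjoint to prefixing a word with
$\ket{x}$. The Yoneda lemma is the induced adjunction between functor
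categories. These two facts about words do not involve $\cM$, and they
hold strictly, so no higher coherences have to be constructed by hand.

\subsection{Earlier work}
\subsubsection{}
The proof in \cite{H} goes through the monoidal category $\Quiv_X(\cM)$
of quivers. It needs internal mapping objects in operads, flatness of
the operads of words, a computation of the tensor product of quivers, a
folding functor from bimodules to left modules, and a coend computation
showing that representable presheaves are free. None of these steps
occurs below. We take from \cite{H} and \cite{H.Y} the definitions and
two ideas: $Y$ should come from $\cA$ regarded as a bimodule, and
$m\otimes Y(x)$ should be free.

Heine \cite{He} obtains a Yoneda embedding in Lurie's model of
enrichment, in a theory that also uses the action of quivers. Reutter
and Zetto \cite{RZ} define an enriched category, for $\cM$ presentable
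and $X$ a space, as an $\cM$-linear colimit preserving monad on
$\Fun(X^\op,\cM)$. Assertion~3 then follows at once from the
free--forgetful adjunction. However, the passage to that definition is
\cite[4.5.3]{H}, which rests on the theory of quivers.

\subsubsection{}
The closest work is that of Berman \cite{B}, who treats the case where
$X$ is a set. He also avoids quivers, proves that tensors of
representables are free, and obtains the action and the Yoneda embedding
from a pairing of operads. His main theorems assume $\cM$ presentable
and use two models of presheaves, compared by operadic approximation.
Our concatenation functor is a planar relative of his pairing and of
\cite[3.2.13]{H}. That presheaves should represent bimodules was
suggested by Haugseng in the introduction to \cite{Ha}.

When $X$ is a point, assertion~3 is Lurie's description of free modules,
see \cite[2.4]{L.D} and \cite[4.2.4]{L.HA}, and our adjunction is the
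classical d\'ecalage adjunction for $\Delta$. Our contribution is the
observation that this adjunction exists for any category $X$ and that,
together with concatenation, it suffices for the whole theorem.

\subsection{Plan}
Section~\ref{sec:language} lists the standard facts we use.
Section~\ref{sec:words} contains the definitions and the two facts about
words. The theorem is proven in Section~\ref{sec:yoneda}. No result on
enriched categories is quoted in the proof.

\section{Fibrations and modules}\label{sec:language}

\subsection{Cocartesian fibrations}
We work in a universe containing $X$ and $\cM$. Fibers, fiber products
and liftings are understood in the $\infty$-categorical sense. Given a
functor $q$ and an arrow $\beta:q(c)\to q(c')$, we write
$\Map^\beta(c,c')$ for the fiber of $\Map(c,c')\to\Map(q(c),q(c'))$ at
$\beta$. We denote by $\Coc(B)$ the category of cocartesian fibrations
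over $B$ and of functors preserving cocartesian arrows. We use the
following facts.

\begin{itemize}
\item[(C1)] $\Coc(B)$ is equivalent to $\Fun(B,\Cat)$,
\cite[3.2]{L.T}. Equivalences in $\Coc(B)$ are detected on the fibers.
Fiber products in $\Coc(B)$ are those of the total categories, with
componentwise cocartesian arrows.
\item[(C2)] If $\cC\to B$ is a cocartesian fibration, so is
$\Fun(K,\cC)\to\Fun(K,B)$, and its cocartesian arrows are the pointwise
cocartesian ones, \cite[3.1.2.1]{L.T}.
\item[(C3)] Let $f$ be an arrow cocartesian over $B$. Then $g\circ f$ is
cocartesian iff $g$ is, \cite[2.4.1.7]{L.T}. If $q$ is a functor over
$B$ and $q(f)$ is also cocartesian over $B$, then $f$ is
$q$-cocartesian, \cite[2.4.1.3]{L.T}.
\item[(C4)] If the fibers of a locally cocartesian fibration have
$K$-indexed colimits and the transport functors preserve them, then its
category of sections has $K$-indexed colimits, computed pointwise,
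\cite[Tag 06AR]{L.K}.
\end{itemize}

\subsection{Monoidal categories}
\subsubsection{}
Put $\Ass=\Delta^\op$. We name an arrow from $[n]$ to $[k]$ in $\Ass$ by
the corresponding monotone map $\phi:[k]\to[n]$. A monoidal category
$\cM$ is a cocartesian fibration $\cM^\otimes\to\Ass$ whose fibers
satisfy the Segal condition $\cM_n=\cM^n$, $n\geq0$.

A left $\cM$-module is a map $\cB^\otimes\to\cM^\otimes$ in $\Coc(\Ass)$
such that this map and the transport along $\{n\}\subset[n]$ give an
equivalence $\cB_n\to\cM_n\times\cB_0$ for each $n$; see
\cite[4.2.2]{L.HA}. Its underlying category is $\cB=\cB_0$, and
$m\otimes b$ is the transport of $(m,b)\in\cB_1$ along
$\{0\}\subset[1]$. For $b,b'\in\cB$ we denote by $\hom_\cB(b,b')$ the
presheaf $m\mapsto\Map(m\otimes b,b')$ on $\cM$.

Unless stated otherwise, ``cocartesian'' refers to the projection to
$\Ass$ or to $\Ass\times\Ass$.

\subsubsection{$\cM$ as a bimodule}\label{sss:E}
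Let $\cE\to\Ass\times\Ass$ be the base change of $\cM^\otimes$ along the
join $([n],[k])\mapsto[n]\star[k]=[n+1+k]$, and let
$\tau:\cE\to\cM^\otimes$ be the projection. An object of $\cE$ over
$([n],[k])$ is a triple $(\bb,m,\bc)\in\cM_n\times\cM\times\cM_k$.

By (C2), the natural inclusions $[n]\subset[n]\star[k]\supset[k]$ lift
to pointwise cocartesian transformations $\lambda\leftarrow\tau\to\rho$.
By (C3), we obtain a map
$$
(\lambda,\rho):\cE\to\cM^\otimes\times\cM^\otimes,\qquad
(\bb,m,\bc)\mapsto(\bb,\bc),
$$
in $\Coc(\Ass\times\Ass)$. Let $\cE_n\in\Coc(\Ass)$ be the restriction
of $\cE$ to $\{[n]\}\times\Ass$. By (C1), the transport functors
$\cE_n\to\cE_{n'}$ preserve cocartesian arrows and commute with $\rho$.
The functor $\lambda$ and the transport along $\{n\}\subset[n]$ give a
fiberwise equivalence, hence an equivalence
\begin{equation}\label{eq:En}
\cE_n\stackrel{\sim}{\longrightarrow}\cM_n\times\cE_0 .
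\end{equation}

\subsubsection{$\cM$ as a right module}\label{sss:head}
The map $\rho:\cE_0\to\cM^\otimes$ presents $\cM$ as a right module over
itself. For an arrow $\beta:\bc\to\bc'$ of $\cM^\otimes$ over $\phi$,
the Segal condition gives
\begin{equation}\label{eq:head}
\Map^\beta\bigl((m,\bc),(m',\bc')\bigr)=
\Map_\cM(m\otimes c_1\otimes\dots\otimes c_{\phi(0)},\,m').
\end{equation}
We call the arrow of $\cM$ corresponding to an arrow of $\cE_0$ its
{\sl head}. An arrow over $\beta$ is cocartesian iff $\beta$ is
cocartesian and the head is an equivalence. By (\ref{eq:head}),
$\rho:\cE_0\to\cM^\otimes$ is a locally cocartesian fibration with
fibers $\cM$ and transport functors
$m\mapsto m\otimes c_1\otimes\dots\otimes c_{\phi(0)}$.

\section{Words}\label{sec:words}

We present $X$ by a category enriched in Kan complexes, with mapping
spaces $X(x,y)$. The categories of words defined below are enriched in
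Kan complexes too, and the formulas involving them hold strictly, in
each simplicial degree.

\subsection{Three categories of words}
\subsubsection{}
A {\sl letter} is a pair of objects of $X$, written $\ket{y}\bra{x}$ and
thought of as an indeterminate arrow from $x$ to $y$. A {\sl word} is a
finite, possibly empty, sequence of letters. A {\sl monomial} from $x$
to $y$ on a word $a_1\dots a_n$, where $a_j=\ket{y_j}\bra{x_j}$, is a
formal composition $f_0a_1f_1\dots a_nf_n$ with coefficients
\begin{equation}\label{eq:monomial}
(f_0,\dots,f_n)\in
X(y_1,y)\times X(y_2,x_1)\times\dots\times X(y_n,x_{n-1})\times X(x,x_n).
\end{equation}
For $n=0$ this means $f_0\in X(x,y)$. Composable monomials $s,t$ have a
product $s\cdot t$, in which the two adjacent coefficients are composed
in $X$.

The category $\Ass_X$ has words as objects. An arrow
$\alpha:a_1\dots a_n\to a'_1\dots a'_k$ consists of a monotone map
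$\phi:[k]\to[n]$ and, for each $j=1,\dots,k$, of a monomial on
$a_{\phi(j-1)+1}\dots a_{\phi(j)}$ with the same source and target as
$a'_j$. If $t$ is a monomial on a segment of $a'_1\dots a'_k$, we write
$t[\alpha]$ for the result of substituting these monomials for the
letters of $t$. Arrows are composed by substitution, and
$\alpha\mapsto\phi$ defines a functor $\Ass_X\to\Ass$. This is the
category of operators of the operad of \cite[4.2.4]{GH}.

An {\sl erasure} is an arrow that deletes some initial and some final
letters of a word, possibly none, and assigns to each remaining letter
$a$ the monomial $\id\,a\,\id$.

\subsubsection{}\label{sss:LR}
Add to $X$ an isolated object $*$, and write $\ket{y}$ for
$\ket{y}\bra{*}$ and $\bra{x}$ for $\ket{*}\bra{x}$. Let $L_X$ and $R_X$
be the full subcategories of $\Ass_{X\sqcup\{*\}}$ spanned by the words
$v\ket{y}$ and $\bra{x}w$ respectively, where $v,w\in\Ass_X$ and
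$x,y\in X$. Since there are no arrows between $*$ and $X$, their arrows
have the following description.

\begin{itemize}
\item An arrow $v\ket{y}\to v'\ket{y'}$ is a pair $(\alpha,s)$. Here
$\alpha:v\to v'$ is an arrow of $\Ass_X$ over some $\phi:[k]\to[n]$, and
$s$ is a monomial from $y$ to $y'$ on the last $n-\phi(k)$ letters of
$v$. One has
$(\alpha',s')\circ(\alpha,s)=(\alpha'\alpha,\ s'[\alpha]\cdot s)$.
\item An arrow $\bra{x}w\to\bra{x'}w'$ is a pair $(\beta,t)$. Here
$\beta:w\to w'$ is an arrow of $\Ass_X$ over some $\phi$, and $t$ is a
monomial from $x'$ to $x$ on the first $\phi(0)$ letters of $w$. One has
$(\beta',t')\circ(\beta,t)=(\beta'\beta,\ t\cdot t'[\beta])$.
\end{itemize}

We denote by $\pi$ both functors $v\ket{y}\mapsto v$ and
$\bra{x}w\mapsto w$ to $\Ass_X$, and we regard $L_X$ and $R_X$ as
categories over $\Ass$ by means of $\pi$. The erasures in $L_X$ delete
initial letters of $v$, and those in $R_X$ delete final letters of $w$.

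\subsection{Precategories, functors and presheaves}

\begin{dfn}\label{dfn:main}
All functors in this definition are required to carry erasures to
cocartesian arrows.
\begin{itemize}
\item[1.] An {\sl $\cM$-enriched precategory} with category of objects
$X$ is a functor $\cA:\Ass_X\to\cM^\otimes$ over $\Ass$.
\item[2.] An {\sl $\cM$-functor} from $\cA$ to a left $\cM$-module $\cB$
is a lifting $f:L_X\to\cB^\otimes$ of $\cA\pi$.
\item[3.] A {\sl presheaf} on $\cA$ is a lifting $F:R_X\to\cE_0$ of
$\cA\pi$ along $\rho$. Presheaves span a full subcategory $P_\cM(\cA)$
of the category of all such liftings.
\end{itemize}
\end{dfn}

\subsubsection{}
Put $\cA(x,y)=\cA(\ket{y}\bra{x})$, $f(y)=f(\ket{y})$ and
$F(x)=F(\bra{x})$. The condition on erasures gives
$f(v\ket{y})=(\cA(v),f(y))$ and $F(\bra{x}w)=(F(x),\cA(w))$. Monomials
with identity coefficients yield the unit, the composition and the
{\sl structure maps}
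\begin{gather*}
1_x:\one\to\cA(x,x),\qquad \cA(y,z)\otimes\cA(x,y)\to\cA(x,z),\\
\cA(x,y)\otimes f(x)\to f(y),\qquad F(y)\otimes\cA(x,y)\to F(x).
\end{gather*}
Both unit laws hold up to homotopy, as they hold in $\Ass_X$. An
$\cM$-functor $f$ is {\sl fully faithful} if its structure maps exhibit
$\cA(x,y)$ as representing $\hom_\cB(f(x),f(y))$ for all $x,y$.

\subsubsection{Agreement with the original definitions}
Definition~\ref{dfn:main} spells out \cite[3.1.1, 6.1.3, 6.2.2]{H}. Here
is the dictionary; it plays no role in the proofs.

The objects of $L_X$ and $\Ass_X$ together span a full subcategory
$\LM_X$ of $\Ass_{X\sqcup\{*\}}$ lying over $\LM=\Ass\times[1]$. The
operad with this name in \cite[3.2]{H} has $\Map(\cF(\sigma),X)$ as its
space of simplices over $\sigma:[k]\to\LM$, where $\cF(\sigma)$ is the
free category on a certain graph. The vertices of that graph are the
places for objects of $X$ in a chain of words over $\sigma$, and its
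edges are the places for the coefficients (\ref{eq:monomial}). Thus a
chain over $\sigma$ in our $\LM_X$ is a strict functor
$\cF(\sigma)\to X$, and we get a map of Segal spaces from the nerve of
our $\LM_X$ to the operad of \cite{H}. It is essentially surjective, and
the mapping spaces on both sides are the same sums of products of
mapping spaces of $X$. So it presents an equivalence of categories,
\cite[7.7]{R}. For $\Ass_X$ see also \cite{M}.

The operads of quivers in \cite{H} are, by definition, internal mapping
objects out of $\Ass_X$ and $\LM_X$. Algebras in them are therefore
operad maps out of $\Ass_X$ and $\LM_X$, whose inert arrows are, up to
equivalence, the erasures. Since the arrows $([n],0)\to([n],1)$ of $\LM$
are inert, an operad map $\LM_X\to(\cM,\cB)$ amounts to a commutative
square from $\pi:L_X\to\Ass_X$ to $\cB^\otimes\to\cM^\otimes$, over
$\Ass$, carrying erasures to cocartesian arrows. This gives parts 1
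and~2. Reading words backwards identifies $L_{X^\op}$ with $R_X$, and
$\cM^\rev$-functors $\cA^\op\to\cM$ with the presheaves of part~3.

\subsection{Two operations on words}

\begin{lem}\label{lem:J}
Concatenation $(v\ket{y},\bra{x}w)\mapsto v\ket{y}\bra{x}w$ extends to a
functor $J:L_X\times R_X\to\Ass_X$ over the join
$\star:\Ass\times\Ass\to\Ass$. It carries pairs of erasures to erasures.
The erasures $v\leftarrow v\ket{y}\bra{x}w\to w$ are natural
transformations.
\end{lem}
\begin{proof}
For arrows $(\alpha,s)$ and $(\beta,t)$ as in \ref{sss:LR}, take the
monomials of $\alpha$, then the monomial $s\ket{y}\bra{x}t$, then the
monomials of $\beta$. Given a second pair of arrows, the middle monomial
of the composition is
$$
s'[\alpha]\cdot s\,\ket{y}\bra{x}\,t\cdot t'[\beta],
$$
whether we compose before or after applying $J$. The other monomials are
those of $\alpha'\alpha$ and $\beta'\beta$. So $J$ is a functor. The
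remaining claims are immediate from its definition.
\end{proof}

\subsubsection{}\label{sss:D}
Let $D\subset\Ass_X$ consist of all words and of the arrows with
$\phi(0)=0$. The empty word $\emptyset$ is a terminal object of $D$. Fix
$x\in X$ and define
$$
i:D\to R_X,\quad w\mapsto\bra{x}w,\qquad\qquad
r:R_X\to D,\quad \bra{u}w\mapsto\ket{x}\bra{u}w,
$$
by the formulas $i(\delta)=(\delta,\id_x)$ and $r=J(\ket{x},-)$.

\begin{lem}\label{lem:adj}
The functor $i$ is left adjoint to $r$. The counit
$$
\varepsilon:\bra{x}\,\ket{x}\bra{u}\,w\to\bra{u}\,w
$$
consists of the erasure $\ket{x}\bra{u}w\to w$ of the first letter and
the monomial $\id_x\ket{x}\bra{u}\id_u$.
\end{lem}
\begin{proof}
Both $\Map_{R_X}(\bra{x}v,\bra{u}w)$ and $\Map_D(v,\ket{x}\bra{u}w)$
consist of the pairs $(\beta,t)$, where $\beta:v\to w$ is an arrow of
$\Ass_X$ over some $\phi$ and $t$ is a monomial from $u$ to $x$ on the
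first $\phi(0)$ letters of $v$. In both cases an arrow $\delta$ of $D$
acts by $(\beta,t)\mapsto(\beta\delta,t[\delta])$, and an arrow
$(\beta',t')$ of $R_X$ acts by
$(\beta,t)\mapsto(\beta'\beta,t\cdot t'[\beta])$. This is an adjunction
of categories enriched in Kan complexes, hence of the categories they
present, \cite[5.2.2.8]{L.T}. The counit corresponds to the identity of
$\ket{x}\bra{u}w$.
\end{proof}

\section{Presheaves and the Yoneda lemma}\label{sec:yoneda}

Throughout this section $\cA$ is an $\cM$-enriched precategory with
category of objects $X$. The four parts of Theorem~\ref{thm:main} are
\ref{prp:module}, \ref{prp:Y}, \ref{prp:yoneda} and \ref{crl:ff}.

\subsection{The action of $\cM$}
Define $Q^\otimes$ by the cartesian square
\begin{equation}\label{eq:Q}
\begin{CD}
Q^\otimes @>>> \Fun(R_X,\cE)\\
@VVV @VV{(\lambda,\rho)}V\\
\cM^\otimes @>{\bb\,\mapsto\,(\const_\bb,\,\cA\pi)}>>
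\Fun(R_X,\cM^\otimes\times\cM^\otimes).
\end{CD}
\end{equation}
Let $P^\otimes\subset Q^\otimes$ be the full subcategory spanned by the
pairs $(\bb,F)$ such that $F:R_X\to\cE$ carries erasures to cocartesian
arrows. Its fiber $P_0$ at $[0]\in\Ass$ is $P_\cM(\cA)$.

\begin{prp}\label{prp:module}
The map $P^\otimes\to\cM^\otimes$ makes $P_\cM(\cA)$ a left $\cM$-module
with the following property.
\begin{itemize}
\item[(A)] One has $(m\otimes F)(x)=m\otimes F(x)$, naturally in $m$ and
$F$. The structure maps of $m\otimes F$ are those of $F$ tensored with
$m$.
\end{itemize}
If $\cM$ has $K$-indexed colimits preserved by the tensor product in
each argument, then $P_\cM(\cA)$ has $K$-indexed colimits, and the
action preserves them in each argument.
\end{prp}
\begin{proof}
Let $p:R_X\to\Ass$ be the projection. Make the base change of the right
column of (\ref{eq:Q}) along the functor
$\Ass\to\Fun(R_X,\Ass\times\Ass)$, $[n]\mapsto(\const_{[n]},p)$. By
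(C2), this presents $Q^\otimes$ as a fiber product in $\Coc(\Ass)$. So
an arrow of $Q^\otimes$ is cocartesian iff its image in $\cM^\otimes$
and all its components in $\cE$ are cocartesian, and transport in
$Q^\otimes$ is given by composition with the transport functors
$\cE_n\to\cE_{n'}$. The latter preserve cocartesian arrows. Hence
$P^\otimes$ is closed under transport, and $P^\otimes\to\cM^\otimes$ is
a map in $\Coc(\Ass)$.

An object of $Q_n$ is an object $\bb\in\cM_n$ together with a lifting
$R_X\to\cE_n$ of $(\const_\bb,\cA\pi)$. Therefore (\ref{eq:En}) induces
an equivalence $Q_n\to\cM_n\times Q_0$. Since (\ref{eq:En}) preserves
and reflects cocartesian arrows, this restricts to an equivalence
$P_n\to\cM_n\times P_0$. Thus $P^\otimes$ is a left module. The
transport $\cM\times\cE_0=\cE_1\to\cE_0$ along $\{0\}\subset[1]$ carries
$(m,m',\bc)$ to $(m\otimes m',\bc)$ and tensors heads with $m$. This
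gives (A).

Assume now that $\cM$ has $K$-indexed colimits as stated. By
\ref{sss:head} and (C4), $Q_0$ has pointwise $K$-indexed colimits.
Erasures in $R_X$ have $\phi(0)=0$, so the transport along them is the
identity of $\cM$. An object $F\in Q_0$ is a presheaf iff the heads of
the images of erasures are equivalences. These heads are natural in $F$,
so presheaves are closed under pointwise colimits. Finally, the
evaluations $F\mapsto F(x)$ preserve $K$-indexed colimits and jointly
detect equivalences of presheaves. By (A), the action preserves these
colimits in each argument.
\end{proof}

\subsection{The Yoneda embedding}

\begin{prp}\label{prp:Y}
The composition $\cA J$ defines an $\cM$-functor $Y:\cA\to P_\cM(\cA)$
with the following property.
\begin{itemize}
\item[(Y)] One has $Y(y)(x)=\cA(x,y)$. The structure maps of the
presheaf $Y(y)$, and the values at $u\in X$ of the structure maps
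$\cA(x,y)\otimes Y(x)\to Y(y)$, are the compositions in $\cA$.
\end{itemize}
\end{prp}
\begin{proof}
By Lemma~\ref{lem:J}, $\cA J$ lies over the join, so it defines a
functor $\tilde Y:L_X\times R_X\to\cE$ with $\tau\tilde Y=\cA J$. The
functor $\cA$ carries the natural erasures
$v\leftarrow v\ket{y}\bra{x}w\to w$ to cocartesian liftings of
$[n]\subset[n]\star[k]\supset[k]$. By (C2) and uniqueness of cocartesian
liftings, this identifies $(\lambda,\rho)\tilde Y$ with
$\cA\pi\times\cA\pi$. Thus the functor $L_X\to\Fun(R_X,\cE)$ adjoint to
$\tilde Y$ gives, by (\ref{eq:Q}), a lifting $Y:L_X\to Q^\otimes$ of
$\cA\pi$.

The functor $\tilde Y$ carries pairs of erasures to cocartesian arrows.
Taking the first erasure to be an identity, we see that $Y$ lands in
$P^\otimes$. Taking the second to be an identity, we see that $Y$
carries erasures to cocartesian arrows. So $Y$ is an $\cM$-functor.

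We have $Y(y)(x)=\cA(\ket{y}\bra{x})$. Both kinds of maps in (Y) are
obtained by applying $\cA$ to the arrow
$\ket{y}\bra{x}\,\ket{x}\bra{u}\to\ket{y}\bra{u}$ with identity
coefficients, which defines the composition.
\end{proof}

\subsection{Free presheaves}

\begin{prp}\label{prp:free}
Let $G$ be a presheaf and let $e:m\to G(x)$ be an arrow in $\cM$ such
that the composition
\begin{equation}\label{eq:free}
m\otimes\cA(u,x)\stackrel{e\otimes\id}{\longrightarrow}
G(x)\otimes\cA(u,x)\longrightarrow G(u)
\end{equation}
is an equivalence for every $u\in X$. Then for any presheaf $F$ the map
$$
\Map_{P_\cM(\cA)}(G,F)\to\Map_\cM(m,F(x)),\qquad g\mapsto g_x\circ e,
$$
is an equivalence.
\end{prp}
\begin{proof}
Let $i,r,\varepsilon$ be as in Lemma~\ref{lem:adj}. Superscripts on
mapping spaces of functors to $\cE_0$ refer to composition with $\rho$.
In particular, $\Map_{P_\cM(\cA)}(G,F)=\Map^{\id}(G,F)$.

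{\sl Step 1.} In the subcategory of $\Ass$ defined by $\phi(0)=0$, the
object $[0]$ is terminal. Over this subcategory, transport to $[0]$ and
$\rho$ identify $\cE_0$ with $\cM\times\cM^\otimes$, by (C1) and the
Segal condition. So liftings $D\to\cE_0$ of $\cA\pi i=\cA|_D$ are the
same as functors $D\to\cM$. Let $H$ be the lifting corresponding to the
constant functor with value $m$; thus $H(w)=(m,\cA(w))$.

The functor $D\to\cM$ corresponding to $Fi$ inverts the arrows
$w\to\emptyset$, since $i$ carries them to erasures. It is therefore
constant, with value $F(x)$. As $\emptyset$ is terminal in $D$,
evaluation at $\emptyset$ gives an equivalence
\begin{equation}\label{eq:step1}
\Map^{\id}(H,Fi)\stackrel{\sim}{\longrightarrow}\Map_\cM(m,F(x)).
\end{equation}
In the case $F=G$, let $\bar e:H\to Gi$ correspond to $e$.

{\sl Step 2.} By Lemma~\ref{lem:adj}, precomposition with $r$ is left
adjoint to precomposition with $i$. That is,
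$\gamma\mapsto F\varepsilon\circ\gamma r$ is an equivalence
$\Map(H,Fi)\to\Map(Hr,F)$. The same formula gives an equivalence for
functors with values in $\cM^\otimes$, and the two are compatible with
$\rho$. The second one carries the identity of $\cA\pi i$ to
$\beta=\cA\pi\varepsilon$. Passing to the fibers, we get
\begin{equation}\label{eq:step2}
\Map^{\id}(H,Fi)\stackrel{\sim}{\longrightarrow}\Map^{\beta}(Hr,F).
\end{equation}
Let $\tilde e=G\varepsilon\circ\bar er:Hr\to G$ be the image of
$\bar e$.

{\sl Step 3.} The component of $\tilde e$ at $\bra{u}w$ is the
composition
$$
(m,\cA(u,x),\cA(w))\stackrel{(e,\id,\id)}{\longrightarrow}
(G(x),\cA(u,x),\cA(w))\stackrel{G(\varepsilon)}{\longrightarrow}
(G(u),\cA(w)).
$$
Its image in $\cM^\otimes$ is cocartesian, since $\pi\varepsilon$ is an
erasure. Its head is (\ref{eq:free}): for $w=\emptyset$ this is the
definition of the structure map, and the general case follows by
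naturality of $\tilde e$ with respect to the erasure
$\bra{u}w\to\bra{u}$. By \ref{sss:head}, both $\tilde e$ and its image
$\beta$ are pointwise cocartesian. By (C2) and (C3), $\tilde e$ is
cocartesian with respect to $\Fun(R_X,\cE_0)\to\Fun(R_X,\cM^\otimes)$.
Hence composition with $\tilde e$ is an equivalence
\begin{equation}\label{eq:step3}
\Map^{\id}(G,F)\stackrel{\sim}{\longrightarrow}\Map^{\beta}(Hr,F).
\end{equation}

One has $g\circ\tilde e=F\varepsilon\circ(gi\circ\bar e)r$, naturally in
$g:G\to F$. So (\ref{eq:step3}) is the map $g\mapsto gi\circ\bar e$
followed by (\ref{eq:step2}), and $g\mapsto gi\circ\bar e$ is an
equivalence. Its composition with (\ref{eq:step1}) is
$g\mapsto g_x\circ e$.
\end{proof}

\subsection{The Yoneda lemma}

\begin{prp}\label{prp:yoneda}
For $x\in X$, $m\in\cM$ and $F\in P_\cM(\cA)$, the map
\begin{equation}\label{eq:yoneda}
\Map_{P_\cM(\cA)}(m\otimes Y(x),F)\to\Map_\cM(m,F(x)),\qquad
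g\mapsto g_x\circ(\id_m\otimes1_x),
\end{equation}
is an equivalence, natural in $m$ and $F$. Thus $F(x)$ represents
$\hom_{P_\cM(\cA)}(Y(x),F)$.
\end{prp}
\begin{proof}
Naturality follows from (A). Put $G=m\otimes Y(x)$ and
$e=\id_m\otimes1_x$. By (A) and (Y), the map (\ref{eq:free}) is obtained
by tensoring $m$ with the composition
$$
\cA(u,x)\stackrel{1_x\otimes\id}{\longrightarrow}
\cA(x,x)\otimes\cA(u,x)\longrightarrow\cA(u,x).
$$
This is the identity by the left unit law, so
Proposition~\ref{prp:free} applies.
\end{proof}

\begin{crl}\label{crl:ff}
The $\cM$-functor $Y:\cA\to P_\cM(\cA)$ is fully faithful.
\end{crl}
\begin{proof}
Consider the maps of presheaves on $\cM$
$$
\Map(-,\cA(x,y))\to\hom_{P_\cM(\cA)}(Y(x),Y(y))\to\Map(-,\cA(x,y)),
$$
where the first is induced by the structure map of $Y$ and the second is
the equivalence (\ref{eq:yoneda}). By (Y), their composition is induced
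by
$$
\cA(x,y)\stackrel{\id\otimes1_x}{\longrightarrow}
\cA(x,y)\otimes\cA(x,x)\longrightarrow\cA(x,y),
$$
which is the identity by the right unit law. So the first map is an
equivalence.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Proposition~\ref{prp:free} mentions neither the action nor $Y$, and the
last two proofs use these only through (A) and (Y). The action in
\cite[6.2.3]{H} is induced by the pointwise action on
$\Fun(X^\op,\cM)$, and the Yoneda map in \cite[6.2.4]{H} is obtained
from $\cA$ as a bimodule over itself, so they also satisfy (A) and (Y).
The proofs of \ref{prp:yoneda} and \ref{crl:ff} therefore apply to them
word for word, with no need to compare higher coherences.
\end{rem}

\end{document}
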